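\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,mathabx}

\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\opV}{\operatorname{Op}_{\mathfrak V}}
\newcommand{\opA}{\operatorname{Op}_{\mathfrak V}^{\operatorname{aw}}}
\newcommand{\SV}{\mathsf S_{\mathfrak V}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\repart}{\operatorname{Re}}
\newcommand{\impart}{\operatorname{Im}}
\newcommand{\db}{\overline \partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\cS}{\mathscr S}
\newcommand{\AS}{\mathcal A_{\mathscr S}}
\newcommand{\ASh}{\wideparen{\mathcal A}_{\Sh ,\rho}^{(\omega )}}
\newcommand{\PSh}{\mathscr P_{\Sh ,\rho}}
\newcommand{\fka}{\mathfrak a}
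\newcommand{\fkb}{\mathfrak b}
\newcommand{\fke}{\mathfrak e}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A sharp G{\aa}rding inequality for complex symbols]
{A sharp G{\aa}rding inequality for complex symbols, and
hypoellipticity of weakly elliptic Wick operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an anti-Wick operator with complex symbol $a_0$ is bounded
from below by $\inf |a_0|-\nm {a_0''}\infty$, in every dimension. Its
spectrum therefore stays within distance $\nm {a_0''}\infty$ of the range
of the symbol, and not merely of the convex hull. We extend the estimate to
Wick operators and to the Weyl-H{\"o}rmander calculus, where it gives a
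sharp G{\aa}rding inequality without sign conditions. We deduce that Wick
and Shubin operators which are weakly elliptic of order $\rho _0<2\rho$ are
globally hypoelliptic. Finally we show that this fails for Wick symbols
when $\rho _0=2\rho$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we study what a lower bound for the \emph{modulus} of a symbol
implies for the corresponding Wick, anti-Wick or pseudo-differential
operator. The symbols are complex-valued, and their values are not confined
to a half-plane or a sector.

Let $d\mu (w)=\pi ^{-d}e^{-|w|^2}d\lambda (w)$ be the Gaussian measure on
$\cc d$, and let $A^2(\cc d)$ be the space of entire functions in
$L^2(d\mu )$. Berezin's Wick and anti-Wick operators \cite{Be}, with symbols
$a$ and $a_0$, are
\begin{align*}
\opV (a)F(z)&=\int _{\cc d}a(z,w)F(w)e^{(z,w)}\, d\mu (w),
\\
\opA (a_0)F(z)&=\int _{\cc d}a_0(w)F(w)e^{(z,w)}\, d\mu (w).
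\end{align*}
(Notation is explained in Section \ref{sec:prel}.)

Teofanov, Toft and Wahlberg \cite{TTW} identified the class
$\ASh (\cc {2d})$ of Wick symbols which corresponds to the Shubin class
$\Sh _\rho ^{(\omega )}(\rr {2d})$ under the Bargmann transform, and gave two
main applications. The first is a sharp G{\aa}rding inequality. If $\rho >0$,
$\omega =\eabs \cdo ^{2\rho}$ and $a(z,z)$ is real and bounded from below, then
\begin{equation}\label{Eq:Garding}
\repart (\opV (a)F,F)_{A^2}\ge -C\nm F{A^2}^2,
\qquad
|\impart (\opV (a)F,F)_{A^2}|\le C\nm F{A^2}^2 .
\end{equation}
The second concerns regularity. A symbol $a\in \ASh (\cc {2d})$ is called
\emph{weakly elliptic of order $\rho _0$} if
\begin{equation}\label{Eq:WeakEll}
|a(z,z)|\gtrsim \omega (\sqrt 2\, \overline z)\eabs z^{-\rho _0},
\qquad |z|\ge R,
\end{equation}
for some $R$. It is shown in \cite{TTW} that this property passes between
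$a$ and the Weyl symbol $\fka$ when $\rho _0<2\rho$. The same is shown for
Shubin's hypoellipticity condition, which in addition requires
\begin{equation}\label{Eq:ShubinCond}
|\partial ^\alpha \fka (X)|\lesssim |\fka (X)|\eabs X^{-\rho |\alpha |},
\qquad |X|\ge R .
\end{equation}
Global hypoellipticity of the operator is obtained from
\eqref{Eq:ShubinCond}, through the parametrix construction in \cite{Sh}.

We remove the sign condition from the first result, and the condition
\eqref{Eq:ShubinCond} from the second. Our basic estimate is
\begin{equation}\label{Eq:MainIntro}
\nm {\opA (a_0)F}{A^2}\ge \big (\inf |a_0|-\nm {a_0''}\infty \big )\nm F{A^2},
\end{equation}
which holds for every complex-valued $a_0$ with Lipschitz continuous gradient
and every $d$ (Theorem \ref{Thm:Main}). For \emph{any}
$a\in \ASh (\cc {2d})$ with $\omega =\eabs \cdo ^{2\rho}$ it leads to
\begin{equation}\label{Eq:ResIntro}
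\Vert (\opV (a)-\zeta )^{-1}\Vert \le \frac 1{\dist (\zeta ,\Sigma )-C},
\qquad \Sigma =\{ \, a(z,z)\, ;\, z\in \cc d\, \} ,
\end{equation}
when $\dist (\zeta ,\Sigma )>C$. If $\Sigma$ lies in a half-line, then
\eqref{Eq:Garding} is the limit of \eqref{Eq:ResIntro} as $\zeta \to \infty$.
In Theorem \ref{Thm:Metric} we prove the same resolvent bound for all
symbols in $S(1/h,g)$, where $g$ is any admissible metric. This contains
H{\"o}rmander's general form of the sharp G{\aa}rding inequality
\cite[Theorem 18.6.7]{Ho}.

In semiclassical terms, the resolvent is controlled at distance $O(\hbar )$
from the range of the symbol $p$. The G{\aa}rding inequality gives this
outside the convex hull of the range. Inside the convex hull, the standard
argument based on $|p-\zeta |^2$ requires distance $\gtrsim \hbar ^{1/2}$.
Finer results, which even reach into the range, are known under geometric
hypotheses. See \cite{DSZ,Sj} for boundary points of principal type with a
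non-trapping or finite type condition, and \cite{Vi,Ma} for double
characteristics. We are not aware of an earlier estimate at distance
$O(\hbar )$ which holds for all symbols.

Next we consider hypoellipticity. If $\rho _0<\rho$, then
\eqref{Eq:WeakEll} implies \eqref{Eq:ShubinCond} with $\rho -\rho _0$ in
place of $\rho$. For $\rho _0\ge \rho$ this breaks down. Nevertheless we
prove in Theorem \ref{Thm:Hypo} that the single condition
\begin{equation}\label{Eq:Limit}
\lim _{|z|\to \infty}
\frac {\eabs z^{2\rho}\, |a(z,z)|}{\omega (\sqrt 2\, \overline z)}=\infty
\end{equation}
implies global hypoellipticity. This covers the whole range $\rho _0<2\rho$,
and the conclusion is false at $\rho _0=2\rho$ for every $\rho$, $\omega$ and
$d$ (Proposition \ref{Prop:Endpoint}). Likewise, an operator with symbol in
$S^l_{\rho ,\delta}$ of modulus $\gtrsim \eabs \xi ^{l-\rho _0}$ for large
$\xi$ is hypoelliptic when $\rho _0<\rho -\delta$ (Theorem \ref{Thm:Local}).
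The classical criterion \cite[Theorem 22.1.3]{Ho} gives this for
$\rho _0<\frac 12(\rho -\delta )$.

We prove \eqref{Eq:MainIntro} by testing against $e^{i\varphi}F$ for a real
function $\varphi$. The obvious choice $\varphi =\arg a_0$ varies too fast.
Instead we compose $\arg a_0$ with the proximal map of $|a_0|$, in the sense
of Moreau \cite{Mo}. This choice is the main new point. Anti-Wick
quantization of rough multipliers is familiar from the work of Dencker and
Lerner on solvability (see \cite{De,Le}). Our error term is handled by a
covariance formula of Helffer-Sj{\"o}strand type \cite{HS} and the
conjugation method of Combes and Thomas \cite{CT}.

The estimate \eqref{Eq:MainIntro} is optimal up to the numerical factor in
front of $\nm {a_0''}\infty$, and it fails for systems. We leave two
questions open. The best factor lies in $[\frac 18,1]$, but we do not
determine it. For the Weyl quantization we show that the error $O(\hbar )$
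cannot be replaced by $o(\hbar ^{4/3})$, so that the Fefferman-Phong
inequality \cite{FP} has no complex counterpart, but we do not find the best
exponent.

Section \ref{sec:prel} contains background material. In Section
\ref{sec:lower} we prove \eqref{Eq:MainIntro} and \eqref{Eq:ResIntro}, and in
Section \ref{sec:metric} we pass to general metrics. Section \ref{sec:hypo}
treats hypoellipticity, and Section \ref{sec:sharp} contains the
counterexamples.

\section{Preliminaries}\label{sec:prel}

In this section we fix notation and state the known results that we use.
We identify $X=(x,\xi )\in \rr {2d}$ with $x+i\xi \in \cc d$. Gradients,
primes and the dot product refer to the real structure. We put
$(z,w)=\sum _jz_j\overline w_j$, $\eabs z=(1+|z|^2)^{1/2}$ and
$\db u=(\db _1u,\dots ,\db _du)$. Thus $|\db u|=\frac 12|\nabla u|$ when $u$
is real. We write $A\lesssim B$ when $A\le CB$ for a constant $C$, and
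$A\asymp B$ when $A\lesssim B\lesssim A$.

\subsection{Wick and anti-Wick operators}

The Bargmann transform $\mathfrak V_d$ is unitary from $L^2(\rr d)$ to
$A^2(\cc d)$. It maps $\cS (\rr d)$ and $\cS '(\rr d)$ homeomorphically onto
$\AS (\cc d)$ and $\AS '(\cc d)$. These are the spaces of entire $F$ with
$|F(z)|\lesssim e^{|z|^2/2}\eabs z^{-N}$ for every, respectively some,
$N\in \mathbf R$ (see \cite{Ba,TTW}).

Let $\Pi _A$ be the orthogonal projection from $L^2(d\mu )$ to $A^2$. If
$a_0$ is polynomially bounded, then $\opA (a_0)$ is continuous on $\AS$ and
on $\AS '$, its formal adjoint is $\opA (\overline {a_0})$, and
$\opA (a_0)F=\Pi _A(a_0F)$ for $F\in \AS$. If $a_0$ also has compact support,
then $\opA (a_0)$ maps $\AS '$ into $\AS$. When we speak of the inverse of an
operator $T$ which is continuous on $\AS '$, we regard $T$ as a closed
operator in $A^2$ with domain $\{ F\in A^2\, ;\, TF\in A^2\}$. The same
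convention is used in $L^2(\rr d)$.

The Wick symbol of $\mathfrak V_d\op ^w(\fka )\mathfrak V_d^{-1}$ which is
analytic in $(z,\overline w)$ is denoted by $\SV \fka$. Let
$\Gamma (X)=\pi ^{-d}e^{-|X|^2}$. If $\fka$ is polynomially bounded and
$a_0(z)=\fka (\sqrt 2\, \overline z)$, then (see \cite{Fo,Sh,TTW})
\begin{equation}\label{Eq:Heat}
\SV \fka (z,z)=(\Gamma *\fka )(\sqrt 2\, \overline z),
\qquad
\opA (a_0)=\mathfrak V_d\op ^w(\Gamma *\fka )\mathfrak V_d^{-1}.
\end{equation}

\subsection{Shubin classes}

Let $0<\rho \le 1$. The set $\PSh (\rr {2d})$ consists of all smooth
$\omega >0$ such that $\omega (X+Y)\lesssim \omega (X)\eabs Y^N$ for some
$N$, and $|\partial ^\alpha \omega |\lesssim \omega \eabs \cdo ^{-\rho |\alpha |}$
for all $\alpha$. The class $\Sh _\rho ^{(\omega )}(\rr {2d})$ consists of all
smooth $\fka$ with
$|\partial ^\alpha \fka |\lesssim \omega \eabs \cdo ^{-\rho |\alpha |}$ for all
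$\alpha$. The class $\ASh (\cc {2d})$ consists of all $a$, analytic in
$(z,\overline w)$, with
$$
|\partial _z^\alpha \db _w^\beta a(z,w)|\lesssim e^{\frac 12|z-w|^2}
\omega (\sqrt 2\, \overline z)\eabs {z+w}^{-\rho |\alpha +\beta |}\eabs {z-w}^{-N}
$$
for all $\alpha$, $\beta$ and $N$. By \cite{TTW}, the map $\SV$ is a bijection
from $\Sh _\rho ^{(\omega )}(\rr {2d})$ to $\ASh (\cc {2d})$, and
\begin{equation}\label{Eq:Diag}
|\SV \fka (z,z)-\fka (\sqrt 2\, \overline z)|
\lesssim \omega (\sqrt 2\, \overline z)\eabs z^{-2\rho}.
\end{equation}

\subsection{The Weyl-H{\"o}rmander calculus}\label{subsec:WH}

A metric $g$ on $\rr {2d}$ is called admissible if it is slowly varying,
$\sigma$-temperate and satisfies $g\le g^\sigma$. A weight is called
admissible if it is $g$-continuous and $\sigma ,g$-temperate. We refer to
\cite[Sections 18.4--18.6]{Ho} for these notions and for the classes
$S(m,g)$. Metrics and weights are assumed to be measurable. The Planck
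function $h=(\sup g/g^\sigma )^{1/2}\le 1$ is an admissible weight.

Let $U_{Y,r}=\{ X\, ;\, g_Y(X-Y)\le r^2\}$ and $d\nu (Y)=|\det g_Y|^{1/2}dY$.
We fix a small $r>0$ such that $g_X\asymp g_Y$ for $X\in U_{Y,2r}$. Then also
$m(X)\asymp m(Y)$ there, for each admissible weight $m$. There is a family
$\phi _Y$, bounded in $S(1,g)$, such that $\phi _Y$ is supported in $U_{Y,r}$
and $\int \phi _Y\, d\nu (Y)=1$. The Sobolev space $H(m)=H(m,g)$ of Bony and
Chemin consists of all $u\in \cS '(\rr d)$ for which
$$
\nm u{H(m)}^2=\int m(Y)^2\nm {\op ^w(\phi _Y)u}{L^2}^2\, d\nu (Y)
$$
is finite. We use the following facts from \cite[Sections 18.5--18.6]{Ho},
\cite{BC} and \cite[Chapter 2]{Le}.
\begin{enumerate}
\item[(A)] If $\fka \in S(m_1,g)$ and $\fkb \in S(m_2,g)$, then the Weyl
product satisfies $\fka \# \fkb -\fka \fkb \in S(m_1m_2h,g)$. This also holds
for symbols whose values are bounded operators between Hilbert spaces.

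\item[(B)] $H(1)=L^2$ with equivalent norms, $\cS$ is dense in $H(m)$, and
$H(1/m)$ is the dual of $H(m)$. If $\fka \in S(\omega ,g)$, then
$\op ^w(\fka )$ is continuous from $H(m\omega )$ to $H(m)$.
\end{enumerate}
The bounds in (A) and (B) depend only on $g$, the family $\phi _Y$, finitely
many seminorms of the symbols, and the constants in the admissibility
conditions for the weights.

The Shubin classes are given by $g=\eabs X^{-2\rho}|dX|^2$, for which
$h=\eabs X^{-2\rho}$. In this case the weights in $\PSh$ are admissible, the
intersection of the spaces $H(\eabs \cdo ^s)$ is $\cS$, and their union is
$\cS '$.

\section{Lower bounds for operators with complex symbols}\label{sec:lower}

In this section we first treat anti-Wick operators, and then transfer the
result to Wick operators. Here $\Vert \cdo \Vert$ and $(\cdo ,\cdo )$, applied
to functions, are the norm and scalar product in $L^2(d\mu )$.

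\subsection{Anti-Wick operators}

For a complex-valued $a_0\in C^1(\cc d)$, let $\nm {a_0''}\infty$ be the
smallest $M\in [0,\infty ]$ such that
$$
|a_0'(z)u-a_0'(w)u|\le M|z-w|\, |u|,\qquad z,w,u\in \cc d .
$$
The antilinear part of a real linear map $\ell :\cc d\to \mathbf C$ is
$\frac 12(\ell (u)+i\ell (iu))$, and its norm is at most that of $\ell$. Hence
\begin{equation}\label{Eq:dbLip}
|\db a_0(z)-\db a_0(w)|\le \nm {a_0''}\infty |z-w| .
\end{equation}

\begin{thm}\label{Thm:Main}
Let $a_0\in C^1(\cc d)$ be complex-valued with $M=\nm {a_0''}\infty <\infty$,
and let $T=\opA (a_0)$. Then the following assertions hold:
\begin{enumerate}
\item $\Vert TF\Vert \ge (\inf |a_0|-M)\Vert F\Vert$ for every $F\in \AS (\cc d)$;

\item if $\zeta \in \mathbf C$ and $\ep =\dist (\zeta ,a_0(\cc d))>M$, then
$T-\zeta$ is invertible in $A^2(\cc d)$ and
$\Vert (T-\zeta )^{-1}\Vert \le (\ep -M)^{-1}$.
\end{enumerate}
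\end{thm}

The proof rests on two lemmas. The first one measures the effect of inserting
$\Pi _A$ in a scalar product. Let $\mathcal D$ be the set of all
$u\in L^2(d\mu )$ such that $\db _ju\in L^2(d\mu )$ for every $j$.

\begin{lemma}\label{Lemma:Cov}
Let $0\le \kappa <1$, and let $\vartheta$ be a function on $\cc d$ such that
$\inf \vartheta >0$ and $\log \vartheta$ has Lipschitz constant at most
$2\kappa$. Then
$$
|(u,v)-(\Pi _Au,\Pi _Av)|\le \frac 1{1-\kappa ^2}\,
\Vert \vartheta ^{-1}\db u\Vert \, \Vert \vartheta \, \db v\Vert ,
\qquad u,v\in \mathcal D .
$$
\end{lemma}

\begin{proof}
The formal adjoint of $\db _j$ is $\db _j^*=\overline z_j-\partial _j$, and
$[\db _j,\db _k^*]=\delta _{jk}$. The complex Hermite polynomials
$e_{\alpha ,\beta}=(\alpha !\beta !)^{-1/2}(\db ^*)^\beta z^\alpha$ form an
orthonormal basis for $L^2(d\mu )$, and those with $\beta =0$ form one for
$A^2$. If $1_j$ is the $j$th unit multi-index, then integration by parts gives
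\begin{equation}\label{Eq:Coeff}
(\db _ju,e_{\alpha ,\beta})=(\beta _j+1)^{1/2}(u,e_{\alpha ,\beta +1_j}),
\qquad u\in \mathcal D .
\end{equation}
Define $Q:L^2(d\mu )\to \mathcal D$ by
$Qe_{\alpha ,\beta}=(1+|\beta |)^{-1}e_{\alpha ,\beta}$. For
$u,v\in \mathcal D$ and $f\in L^2(d\mu )$, Parseval's formula and
\eqref{Eq:Coeff} give
\begin{align}
(u,v)-(\Pi _Au,\Pi _Av)&=\sum _j(Q\db _ju,\db _jv),
\label{Eq:Cov}
\\
(f,v)&=(Qf,v)+\sum _j(\db _jQf,\db _jv).
\label{Eq:Weak}
\end{align}

Let $\psi$ be real, bounded and Lipschitz with $|\db \psi |\le \kappa$. Put
$w=e^{-\psi}Qf$, and take $v=e^{-\psi}w\in \mathcal D$ in \eqref{Eq:Weak}. Then
\begin{align*}
\repart (e^{-\psi}f,w)
&=\Vert w\Vert ^2+\repart \sum _j(\db _jw+w\db _j\psi ,\db _jw-w\db _j\psi )
\\
&=\Vert w\Vert ^2+\Vert \db w\Vert ^2-\Vert w\db \psi \Vert ^2
\ge (1-\kappa ^2)\Vert w\Vert ^2 .
\end{align*}
Thus $\Vert e^{-\psi}Qf\Vert \le (1-\kappa ^2)^{-1}\Vert e^{-\psi}f\Vert$.
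Choosing $\psi =\min (\log \vartheta ,k)$ and letting $k\to \infty$, we get the
same bound with $\vartheta ^{-1}$ in place of $e^{-\psi}$. The lemma now follows
from \eqref{Eq:Cov} and the Cauchy-Schwarz inequality.
\end{proof}

The second lemma provides the multiplier. It rotates $a_0$ into a half-plane
without any loss in $\inf |a_0|$, and it varies slowly where $a_0$ varies fast.

\begin{lemma}\label{Lemma:Mult}
Let $a_0\in C^2(\cc d)$ satisfy $\nm {a_0''}\infty \le 1$ and
$|a_0|\ge \ep \ge 1$. Then there are a real function $\varphi \in C^1(\cc d)$
and a Lipschitz function $p\ge 0$ such that
\begin{equation}\label{Eq:Mult}
\repart (e^{-i\varphi}a_0)\ge \ep +\frac 38p^2,
\qquad
|\nabla \varphi |\le 1,
\qquad
|\db a_0|\, |\nabla \varphi |\le p+\frac 2{\sqrt 3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $a_0$ has no zeros, $a_0=fe^{i\theta}$ with $f=|a_0|$ and a real
$\theta \in C^2(\cc d)$. Put $v=\nabla \theta$ and
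$B=\repart (e^{-i\theta}a_0'')$. Then $B$ is a symmetric matrix of norm at most
one, and differentiation gives $f''=B+fvv^t$. The map
$$
\Psi (y)=y+\tfrac 12\nabla f(y)
$$
has the symmetric differential
$$
\Psi '=S+\tfrac 12fvv^t,\qquad S=I+\tfrac 12B\ge \tfrac 12I .
$$
Hence $\Psi$ is a $C^1$ diffeomorphism of $\cc d$ with Lipschitz inverse. For
$z=\Psi (y)$ we define
$$
\varphi (z)=\theta (y),\qquad p(z)=|\nabla f(y)|=2|z-y| .
$$
In what follows $f$, $v$, $B$ and $S$ are evaluated at $y$, while $p$ and
$\varphi$ are evaluated at $z$.

Taylor's formula for $a_0$ at $y$ gives
$$
\repart \big (e^{-i\theta (y)}a_0(z)\big )
\ge f+\nabla f\cdot (z-y)-\tfrac 12|z-y|^2=f+\tfrac 38p^2,
$$
which proves the first inequality in \eqref{Eq:Mult}.

Let $w=S^{-1}v$ and $s=v\cdot w=w\cdot Sw\ge \frac 12|w|^2$. Since
$\Psi 'w=(1+\frac 12fs)v$, we have
$$
\nabla \varphi =(\Psi ')^{-1}v=\frac w{1+\frac 12fs}.
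$$
From $|w|^2\le 2s$ and $(1+\frac 12fs)^2\ge 2fs$ we get
$|\nabla \varphi |^2\le 1/f\le 1$, which is the second inequality.

Finally, $|v-w|=\frac 12|Bw|\le \frac 12|w|$. Squaring, we find that
$2s\ge |v|^2+\frac 34|w|^2\ge \sqrt 3\, |v|\, |w|$. Therefore
$$
f|v|\, |\nabla \varphi |\le \frac 2{\sqrt 3}\cdot \frac {fs}{1+\frac 12fs}
\le \frac 4{\sqrt 3}.
$$
Since $\db a_0=e^{i\theta}(\db f+if\db \theta )$, it follows from
\eqref{Eq:dbLip} that
$$
|\db a_0(z)|\le |\db a_0(y)|+|z-y|\le p+\tfrac 12f|v| .
$$
Multiplication by $|\nabla \varphi |$ gives the third inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
First we prove (1), with $M$ any positive upper bound for
$\nm {a_0''}\infty$. Convolution with a non-negative even mollifier does not
increase $\nm {a_0''}\infty$, and it approximates $a_0$ uniformly, by Taylor's
formula. Hence we may assume that $a_0$ is smooth. After division by $M$ we may
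also assume that $M=1$ and $\ep =\inf |a_0|>1$.

Let $\varphi$ and $p$ be as in Lemma \ref{Lemma:Mult}, and let $F\in \AS$ with
$\Vert F\Vert =1$. Put
$$
u=a_0F,\qquad v=e^{i\varphi}F,\qquad P=\Vert pF\Vert ,\qquad
\vartheta =\big (|\db a_0|^2+\tfrac 34\big )^{1/2}.
$$
Then $u,v\in \mathcal D$ and $P<\infty$. By \eqref{Eq:dbLip}, the Lipschitz
constant of $\log \vartheta$ is at most
$\sup _{t\ge 0}t/(t^2+\frac 34)=1/\sqrt 3$. Thus Lemma \ref{Lemma:Cov} applies
with $\kappa ^2=\frac 1{12}$. By \eqref{Eq:Mult},
$$
\vartheta |\nabla \varphi |
\le \Big ( \Big (p+\frac 2{\sqrt 3}\Big )^2+\frac 34\Big )^{1/2}
\le p+\frac 5{2\sqrt 3}.
$$
Since $F$ is analytic, $\db u=F\db a_0$ and
$|\db v|=\frac 12|\nabla \varphi |\, |F|$. Consequently
$$
\Vert \vartheta ^{-1}\db u\Vert \le 1,
\qquad
\Vert \vartheta \, \db v\Vert \le \frac 12\Big (P+\frac 5{2\sqrt 3}\Big ),
\qquad
\repart (u,v)\ge \ep +\frac 38P^2 .
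$$
We have $TF=\Pi _Au$ and $\Vert \Pi _Av\Vert \le 1$. Lemma \ref{Lemma:Cov}
therefore gives
$$
\Vert TF\Vert \ge \repart (\Pi _Au,\Pi _Av)
\ge \ep +\frac 38P^2-\frac 6{11}P-\frac {5\sqrt 3}{11}
\ge \ep -\frac {24+55\sqrt 3}{121}>\ep -1,
$$
and (1) follows.

For (2) we first show that $\AS$ is a core for $T$. (For real symbols this is
the essential self-adjointness proved in \cite{BLSW}.) Let
$\chi \in C_0^\infty (\cc d)$ be real and equal to one near the origin, and put
$\chi _k=\chi (\cdo /k)$ and $S_k=\opA (\chi _k)$ for $k\ge 1$. For $F,G\in \AS$
we have
$$
([T,S_k]F,G)=(\Pi _A(\chi _kF),\Pi _A(\overline {a_0}G))
-(\Pi _A(a_0F),\Pi _A(\chi _kG)).
$$
Here $|\nabla a_0|\lesssim \eabs z$ and $\eabs z|\nabla \chi _k|\lesssim 1$. By
Lemma \ref{Lemma:Cov} with $\vartheta =\eabs \cdo$, both scalar products on the
right differ from $(a_0\chi _kF,G)$ by at most $C\Vert F\Vert \, \Vert G\Vert$,
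uniformly in $k$. Since $[T,S_k]$ is continuous on $\AS '$, it follows that
these commutators are uniformly bounded on $A^2$.

Now let $F,TF\in A^2$. Then $S_kF\in \AS$ and $S_kF\to F$ in $A^2$. The sequence
$TS_kF=S_kTF+[T,S_k]F$ is bounded in $A^2$ and tends to $TF$ in $\AS '$, hence
weakly in $A^2$. Since closed subspaces are weakly closed, the pair formed by
$F$ and $TF$ lies in the closure of the graph of $T|_{\AS}$.

Thus (1), applied to $a_0-\zeta$ and to its conjugate, holds on the maximal
domains. It follows that $T-\zeta$ is injective with closed range. A vector
orthogonal to the range is annihilated by
$\opA (\overline {a_0})-\overline \zeta$, and is therefore zero. This gives (2).
\end{proof}

\subsection{Wick operators}

\begin{cor}\label{Cor:Wick}
Let $\fka \in C^\infty (\rr {2d})$ satisfy $\partial ^\alpha \fka \in L^\infty$
when $|\alpha |\ge 2$, and let $a=\SV \fka$. Let $\Sigma$ be the range of
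either $\fka$ or $z\mapsto a(z,z)$. There are constants $C_d$ and $N_d$,
depending only on $d$, such that if
$$
\dist (\zeta ,\Sigma )>C=C_d\max _{2\le |\alpha |\le N_d}
\nm {\partial ^\alpha \fka}{L^\infty},
$$
then $\opV (a)-\zeta$ and $\op ^w(\fka )-\zeta$ are invertible, and the inverses
have norm at most $(\dist (\zeta ,\Sigma )-C)^{-1}$.
\end{cor}

\begin{proof}
Put $a_0(z)=\fka (\sqrt 2\, \overline z)$. Since $\Gamma$ is even with integral
one, Taylor's formula bounds $\partial ^\beta (\Gamma *\fka -\fka )$ by the
derivatives of $\fka$ of order $|\beta |+2$. By \eqref{Eq:Heat} and the
Calder{\'o}n-Vaillancourt theorem, the quantities
$$
\Vert \opV (a)-\opA (a_0)\Vert ,\qquad \sup _z|a(z,z)-a_0(z)|,\qquad
\nm {a_0''}\infty
$$
are at most $C/3$ for suitable $C_d$ and $N_d$. The result follows from Theorem
\ref{Thm:Main} (2) and a Neumann series.
\end{proof}

\begin{rem}\label{Rem:Garding}
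The corollary applies to every $a\in \ASh (\cc {2d})$ with
$\omega =\eabs \cdo ^{2\rho}$, which proves \eqref{Eq:ResIntro}. Suppose in
addition that $a(z,z)\ge -C_0$, and let $T=\opV (a)$ and $F\in \AS$. For large
$t$ we get
$$
\Vert (T+t)F\Vert ^2\ge (t-C_0-C)^2\Vert F\Vert ^2,
\qquad
\Vert (T\pm it)F\Vert ^2\ge (t-C)^2\Vert F\Vert ^2 .
$$
Expanding the squares, dividing by $t$ and letting $t\to \infty$, we recover
\eqref{Eq:Garding}.

If instead $\fka (X)=p(\hbar ^{1/2}X)$ with $0<\hbar \le 1$, where the
derivatives of $p$ of order at least two are bounded, then the corollary gives
\begin{equation}\label{Eq:Semi}
\nm {(p^w(x,\hbar D)-\zeta )u}{L^2}
\ge \big (\dist (\zeta ,p(\rr {2d}))-C\hbar \big )\nm u{L^2},
\qquad u\in \cS .
\end{equation}
\end{rem}

\section{Extension to general metrics}\label{sec:metric}

In this section we localize Corollary \ref{Cor:Wick} in phase space. The metric
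$g$ is admissible, and we use the notation of Subsection \ref{subsec:WH}.

\begin{thm}\label{Thm:Metric}
Let $\fka \in S(1/h,g)$ be complex-valued, and let $\Sigma$ be its range. There
is a constant $C$ such that if $\dist (\zeta ,\Sigma )>C$, then
$\op ^w(\fka )-\zeta$ is invertible in $L^2(\rr d)$ and
$$
\Vert (\op ^w(\fka )-\zeta )^{-1}\Vert \le \frac 1{\dist (\zeta ,\Sigma )-C}.
$$
\end{thm}

We deduce the theorem from the following weighted estimate, which is also the
source of our hypoellipticity results.

\begin{prop}\label{Prop:Local}
Let $\omega$ and $m$ be admissible weights, $\fka \in S(\omega ,g)$ and
$\zeta \in \mathbf C$. Let $\ep \ge 0$ be a measurable function such that
$|\fka -\zeta |\ge \ep (Y)$ on $U_{Y,2r}$ for every $Y$. If $u\in H(m\omega h)$
and $f=(\op ^w(\fka )-\zeta )u\in H(m)$, then
\begin{equation}\label{Eq:Local}
\Big (\int m(Y)^2\ep (Y)^2\nm {\op ^w(\phi _Y)u}{L^2}^2\, d\nu (Y)\Big )^{1/2}
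\le \nm f{H(m)}+C\nm u{H(m\omega h)}.
\end{equation}
The constant $C$ is independent of $\zeta$, $\ep$ and $u$, and it depends on
$m$ only through the admissibility constants.
\end{prop}

\begin{proof}
A cut-off version of $\fka -\zeta$ would have zeros. We therefore localize by
composition. Choose $\chi \in C_0^\infty ((-1,4r^2))$ with $0\le \chi \le 1$ and
$\chi =1$ on $[0,r^2]$, and put
$$
\fka _Y(X)=\fka \big (Y+\chi (g_Y(X-Y))(X-Y)\big ),
\qquad \fkb _Y=\fka _Y-\fka (Y).
$$
Then $\fka _Y=\fka$ on $U_{Y,r}$, and $|\fka _Y-\zeta |\ge \ep (Y)$ everywhere.
The function $\fkb _Y$ is supported in $U_{Y,2r}$, and its seminorms in
$S(\omega (Y),g_Y)$ are bounded uniformly in $Y$.

By \cite[Lemma 18.6.4]{Ho} there are linear symplectic coordinates in which
$g_Y=\sum _j\lambda _j(dx_j^2+d\xi _j^2)$ with $\lambda _j\le h(Y)\le 1$. In these
coordinates $|\partial ^\alpha \fka _Y|\lesssim \omega (Y)h(Y)$ when
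$|\alpha |\ge 2$. Corollary \ref{Cor:Wick} and the symplectic invariance of the
Weyl calculus give
$$
\ep (Y)\nm v{L^2}\le \nm {(\op ^w(\fka _Y)-\zeta )v}{L^2}
+C\omega (Y)h(Y)\nm v{L^2},\qquad v\in \cS .
$$
We apply this to $v=\op ^w(\phi _Y)u\in \cS$, for which
\begin{align*}
(\op ^w(\fka _Y)-\zeta )v&=\op ^w(\phi _Y)f+R_Yu,
\\
R_Y&=\op ^w(\fka _Y)\op ^w(\phi _Y)-\op ^w(\phi _Y)\op ^w(\fka ).
\end{align*}
By Minkowski's inequality, \eqref{Eq:Local} follows once we prove
\begin{equation}\label{Eq:Remainder}
\int m(Y)^2\nm {R_Yu}{L^2}^2\, d\nu (Y)\lesssim \nm u{H(m\omega h)}^2 .
\end{equation}

Let $\mathcal H=L^2(d\nu )$. Let $\Phi _m(X)\in \mathcal H$ be the function
$Y\mapsto m(Y)\phi _Y(X)$, and let $\mathbf b(X)$ be multiplication by
$Y\mapsto \fkb _Y(X)$ on $\mathcal H$. Only those $Y$ with $X\in U_{Y,2r}$
contribute. They form a set of uniformly bounded $\nu$-measure, on which the
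metric and the weights are comparable with their values at $X$. Hence
$\Phi _m\in S(m,g)$ and $\mathbf b\in S(\omega ,g)$, as vector-valued and
operator-valued symbols respectively.

Since $\fka (Y)\phi _Y+\fkb _Y\phi _Y=\phi _Y\fka$, the operator
$u\mapsto (m(Y)R_Yu)_Y$ has the Weyl symbol
$$
\mathbf r=(\mathbf b\# \Phi _m-\mathbf b\Phi _m)-(\Phi _m\# \fka -\Phi _m\fka ).
$$
By (A) we have $\mathbf r\in S(m\omega h,g)$, and the scalar symbol
$\mathbf r^*\# \mathbf r$ belongs to $S((m\omega h)^2,g)$. For $u\in \cS$ the left
side of \eqref{Eq:Remainder} equals $(\op ^w(\mathbf r^*\# \mathbf r)u,u)_{L^2}$,
so that \eqref{Eq:Remainder} follows from (B). Each $R_Y$ is continuous from
$\cS '$ to $\cS$. By density and Fatou's lemma, \eqref{Eq:Remainder} therefore
extends to all $u\in H(m\omega h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Metric}]
Let $A=\op ^w(\fka )$ and $\ep =\dist (\zeta ,\Sigma )$. Proposition
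\ref{Prop:Local} with $m=1$ and $\omega =1/h$ gives
$$
(\ep -C_1)\nm u{H(1)}\le \nm {(A-\zeta )u}{H(1)}
$$
on the maximal domain, and likewise for the formal adjoint. Let $\ep >C_1$. As in
the proof of Theorem \ref{Thm:Main}, the inverse $R=(A-\zeta )^{-1}$ exists. Its
norm on $H(1)$ is at most $(\ep -C_1)^{-1}$.

It remains to return to the $L^2$ norm without losing a constant factor. We have
$\nm u{H(1)}^2=(Bu,u)_{L^2}$, where $B=\op ^w(\Phi _1^*\# \Phi _1)$ has its symbol
in $S(1,g)$. By (B), the operator $B$ is bounded and $B\ge c>0$. Thus
$$
\Vert B^{1/2}RB^{-1/2}\Vert \le (\ep -C_1)^{-1},
\qquad \Vert R\Vert \lesssim (\ep -C_1)^{-1},
$$
in the operator norm on $L^2$. The commutator $[A,B]$ is bounded by (A) and (B).
Hence $B$ preserves the domain of $A$, and $[B,R]=R[A,B]R$.

The operator $Z=[B^{1/2},R]$ satisfies $B^{1/2}Z+ZB^{1/2}=[B,R]$. This gives
$$
Z=\int _0^\infty e^{-tB^{1/2}}[B,R]e^{-tB^{1/2}}\, dt,
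\qquad \Vert Z\Vert \lesssim (\ep -C_1)^{-2}.
$$
Since $R=B^{1/2}RB^{-1/2}-ZB^{-1/2}$, we obtain
$$
\Vert R\Vert \le \frac 1{\ep -C_1}+\frac {C_2}{(\ep -C_1)^2}
\le \frac 1{\ep -C_1-C_2}
$$
when $\ep >C_1+C_2$, where $C_2$ is independent of $\zeta$.
\end{proof}

\section{Hypoellipticity of weakly elliptic operators}\label{sec:hypo}

In this section we apply Proposition \ref{Prop:Local}, first to Wick and Shubin
operators and then to the classes $S^l_{\rho ,\delta}$.

\subsection{Global hypoellipticity}

An operator $A$ on $\cS '(\rr d)$ is called globally hypoelliptic if
$u\in \cS '$ and $Au\in \cS$ imply $u\in \cS$. For Wick operators, $\cS$ and
$\cS '$ are replaced by $\AS$ and $\AS '$. Here the spaces $H(m)$ refer to the
metric $g=\eabs X^{-2\rho}|dX|^2$.

\begin{thm}\label{Thm:Hypo}
Let $0<\rho \le 1$, $\omega \in \PSh (\rr {2d})$, $a\in \ASh (\cc {2d})$ and
$\fka =\SV ^{-1}a$. Then the following assertions hold:
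\begin{enumerate}
\item if \eqref{Eq:Limit} is fulfilled, then $\opV (a)$ and $\op ^w(\fka )$ are
globally hypoelliptic;

\item if $a$ is weakly elliptic of order $\rho _0\in [0,2\rho )$, then
\eqref{Eq:Limit} is fulfilled, and for every admissible weight $m$,
$$
u\in \cS '(\rr d),\quad \op ^w(\fka )u\in H(m)
\quad \Rightarrow \quad
u\in H(m\omega \eabs \cdo ^{-\rho _0}).
$$
\end{enumerate}
\end{thm}

\begin{proof}
Assume \eqref{Eq:Limit}. By \eqref{Eq:Diag} it is equivalent to
$|\fka |/(\omega h)\to \infty$ at infinity. Let $u\in \cS '$ and
$f=\op ^w(\fka )u\in H(m)$. We claim that $u\in H(m\omega h)$.

Choose $N\ge 0$ such that $u\in H(m\omega h\eabs \cdo ^{-N})$, and put
$m_\tau (X)=m(X)\eabs {\tau X}^{-N}$ for $0<\tau \le 1$. Since
$$
\frac {\eabs {\tau X}}{\eabs {\tau Y}}\le 1+\frac {|X-Y|}{\eabs Y},
$$
these weights are admissible uniformly in $\tau$. Hence \eqref{Eq:Local} holds for
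all $m_\tau$ with the same constant $C$. Moreover
$I_\tau =\nm u{H(m_\tau \omega h)}$ is finite.

If $R$ is large enough, then $|\fka |\ge (C+1)\omega (Y)h(Y)$ on $U_{Y,2r}$ when
$|Y|\ge R$. We use \eqref{Eq:Local} with $\zeta =0$, and with
$\ep =(C+1)\omega h$ for $|Y|\ge R$ and $\ep =0$ otherwise. This gives
$$
(C+1)I_\tau \le \nm f{H(m)}+CI_\tau +(C+1)J,
$$
where
$$
J^2=\int _{|Y|\le R}(m\omega h)(Y)^2\nm {\op ^w(\phi _Y)u}{L^2}^2\, d\nu (Y)
\le \eabs R^{2N}I_1^2<\infty .
$$
Thus $I_\tau$ is bounded as $\tau \to 0$, and the claim follows by monotone
convergence.

If $f\in \cS$, we may take $m=\eabs \cdo ^s/(\omega h)$ for any $s$. Hence
$u\in \cS$, which proves (1).

Under the assumption in (2), the condition \eqref{Eq:Limit} is clear, and
\eqref{Eq:Diag} gives $|\fka |\gtrsim \omega \eabs \cdo ^{-\rho _0}$ outside a
compact set. We already know that $u\in H(m\omega h)$. Hence \eqref{Eq:Local}
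applies with $\ep =c\, \omega \eabs \cdo ^{-\rho _0}$ outside a large ball and
$\ep =0$ inside it, for some $c>0$. The contribution of the ball is controlled by
$\nm u{H(m\omega h)}$, and (2) follows.
\end{proof}

\begin{rem}
Theorem \ref{Thm:Hypo} also contains the criterion used in \cite{TTW}, for
arbitrary $\rho _0$. Indeed, suppose that $\fka$ is weakly elliptic of some order
and satisfies \eqref{Eq:ShubinCond}. Then $|\fka |$ agrees outside a compact set
with a weight in $\PSh$, and $\fka$ is elliptic with respect to that weight.
\end{rem}

For $\rho =1$ and $\omega =\eabs \cdo ^N$ we get a criterion for differential
operators with polynomial coefficients.

\begin{cor}\label{Cor:Pol}
Let $\fka$ be a polynomial on $\rr {2d}$ of degree $N$ such that
$|X|^{2-N}|\fka (X)|\to \infty$ as $|X|\to \infty$. Then $\op ^w(\fka )$ and
$\fka (x,D)$ are globally hypoelliptic.
\end{cor}

\begin{proof}
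The Weyl symbol of $\fka (x,D)$ differs from $\fka$ by a polynomial of degree at
most $N-2$. Hence Theorem \ref{Thm:Hypo} (1) applies to both operators.
\end{proof}

\begin{example}
The symbol $\fka =(\xi _1+i)^2-\xi _2^2-\dots -\xi _d^2-|x|^2$ satisfies
$|\fka (X)|\gtrsim \eabs X$, so that Corollary \ref{Cor:Pol} applies. The convex
hull of its range is $\mathbf C$. On the unbounded set where $\repart \fka =0$ we
have $|\nabla \fka |\asymp |\fka |$. Thus \eqref{Eq:ShubinCond} fails for every
$\rho >0$.
\end{example}

\subsection{Local hypoellipticity}

\begin{thm}\label{Thm:Local}
Let $0\le \delta <\rho \le 1$ and $0\le \rho _0<\rho -\delta$. Suppose that
$\fka \in S^l_{\rho ,\delta}(\rr {2d})$ satisfies
$|\fka (x,\xi )|\gtrsim \eabs \xi ^{l-\rho _0}$ for large $|\xi |$. If
$\Omega \subseteq \rr d$ is open, $u\in \mathscr E'(\rr d)$ and
$\fka (x,D)u\in H^s_{\rm loc}(\Omega )$, then
$u\in H^{s+l-\rho _0}_{\rm loc}(\Omega )$.
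\end{thm}

\begin{proof}
Let $A=\fka (x,D)$ and
$g=\eabs \xi ^{2\delta}|dx|^2+\eabs \xi ^{-2\rho}|d\xi |^2$. Then
$h=\eabs \xi ^{\delta -\rho}$ and $H(\eabs \xi ^t)=H^t$. The Weyl symbol of $A$
differs from $\fka$ by an element of $S^{l-\rho +\delta}_{\rho ,\delta}$, so it
satisfies a lower bound of the same form. Proposition \ref{Prop:Local} gives
$$
v\in H^{t+l-\rho +\delta},\quad Av\in H^t
\quad \Rightarrow \quad v\in H^{t+l-\rho _0}.
$$
Suppose that $t\le s$ and $u\in H^{t+l-\rho +\delta}_{\rm loc}(\Omega )$, and let
$\chi \in C_0^\infty (\Omega )$. Since $A$ is pseudo-local and $[A,\chi ]$ has order
$l-\rho$, we have $A\chi u=\chi Au+[A,\chi ]u\in H^t$. Hence
$u\in H^{t+l-\rho _0}_{\rm loc}(\Omega )$. The assumption on $u$ holds for large
negative $t$, and each step gains $\rho -\delta -\rho _0>0$ derivatives. After
finitely many steps we may take $t=s$.
\end{proof}

For $(\rho ,\delta )=(1,0)$ and $d\ge 2$, the operator $D_1+i$ shows that
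$\rho _0=1$ cannot be allowed.

\section{Optimality of the results}\label{sec:sharp}

We first show that the range $\rho _0<2\rho$ in Theorem \ref{Thm:Hypo} is exact.
Thereafter we discuss the limits of Theorem \ref{Thm:Main}.

\subsection{The endpoint $\rho _0=2\rho$}

\begin{prop}\label{Prop:Endpoint}
Let $d\ge 1$, $0<\rho \le 1$ and $\omega \in \PSh (\rr {2d})$. There is a symbol
$a\in \ASh (\cc {2d})$, weakly elliptic of order $2\rho$, such that $\opV (a)$ is
not globally hypoelliptic.
\end{prop}

\begin{proof}
Let $q(X)=x_1^2+\eabs X^{2\rho}$ and $\fke =\omega /q$. The derivatives of order
$\alpha$ of $x_1^2$ and of $q$ are $O(q\eabs X^{-\rho |\alpha |})$. Hence
$|\partial ^\alpha \fke |\lesssim \fke \eabs X^{-\rho |\alpha |}$ and
$x_1^2\fke \in \Sh _\rho ^{(\omega )}$. The operator $x_1\op ^w(\fke )x_1$
annihilates the Dirac measure at the origin, so it is not globally hypoelliptic.
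Its Weyl symbol is
$$
\fka =x_1^2\fke +\tfrac 14\partial _{\xi _1}^2\fke \in \Sh _\rho ^{(\omega )}(\rr {2d}).
$$
The second term, and its convolution with $\Gamma$, are
$O(\omega \eabs X^{-4\rho})$. The first term is non-negative, and it is
$\gtrsim \omega \eabs X^{-2\rho}$ where $|x_1|\ge 1$. Every ball of radius three
contains a unit ball on which $|x_1|\ge 1$. Therefore
$\Gamma *(x_1^2\fke )\gtrsim \omega \eabs X^{-2\rho}$ everywhere. By
\eqref{Eq:Heat}, the symbol $a=\SV \fka$ is weakly elliptic of order $2\rho$.
\end{proof}

\begin{example}
For $\rho =1$ it does not even help to require that the quotient in
\eqref{Eq:Limit} stays above a large constant. Let $\omega =\eabs \cdo ^2$ and
$\fka =x_1\xi _1+ic$, where $c>0$ is arbitrary. Then $\Gamma *\fka =\fka$, so both
$|\fka |$ and $|\SV \fka (z,z)|$ are at least $c$. On the other hand,
$\op ^w(\fka )=-i(x_1\partial _1+\frac 12-c)$ annihilates $(x_1)_+^{c-1/2}$. In
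particular Corollary \ref{Cor:Pol} is sharp.
\end{example}

\subsection{The error term and the role of scalar symbols}

\begin{example}
Let $a_0(z)=e^{ik\repart z_1}$ with $k>0$. Then $|a_0|=1$ and
$\nm {a_0''}\infty =k^2$. By \eqref{Eq:Heat}, the operator $\opA (a_0)$ is
$e^{-k^2/8}$ times a unitary operator. Letting $k\to 0$, we see that $M$ in Theorem
\ref{Thm:Main} cannot be replaced by $cM$ with $c<\frac 18$.
\end{example}

The sharp G{\aa}rding inequality is valid for systems. The next example shows that
Theorem \ref{Thm:Main} is not, whatever constant is put in front of $M$.

\begin{example}
Let $d=1$, and let $\theta$ be smooth, odd and non-decreasing with
$\theta (x)=\pi /2$ for $x\ge 1$. For $L,\lambda \ge 1$ put
$$
\fkb (x,\xi )=
\begin{pmatrix} f(x)&q(x)-i\lambda \xi \\ q(x)+i\lambda \xi &-f(x)\end{pmatrix},
\qquad f(x)+iq(x)=e^{i\theta (x/L)}.
$$
This matrix is Hermitian and $\fkb ^2=(1+\lambda ^2\xi ^2)I$, so its singular values
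are at least one. Its second derivatives are $O(L^{-2})$, independently of
$\lambda$.

By \eqref{Eq:Heat}, the anti-Wick operator is unitarily equivalent to
$\op ^w(\Gamma *\fkb )$. The convolution replaces $f$ and $q$ by Gaussian averages
$f_1\in L^2$ and $q_1$, where $q_1$ is odd and increases from $-1$ to $1$. The
function $u(x)=\exp (-\lambda ^{-1}\int _0^xq_1)$ belongs to $\cS$ and satisfies
$e^{-|x|/\lambda}\le u\le 1$. The operator maps $(u,0)$ to $(f_1u,0)$, and
$$
\nm {f_1u}{L^2}\le \lambda ^{-1/2}\nm {f_1}{L^2}\nm u{L^2}.
$$
The factor on the right tends to zero when $L$ is fixed and $\lambda \to \infty$.
\end{example}

Finally, the Fefferman-Phong inequality improves $C\hbar$ in \eqref{Eq:Semi} to
$C\hbar ^2$ for non-negative symbols in $C_b^\infty$ and negative $\zeta$. No such
improvement holds for complex symbols. We use a standard reality argument for
$\mathcal {PT}$-symmetric operators.

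\begin{example}
Choose $K$ so large that the lowest eigenvalue of $D^2+x^4-Kx^2$ on $\mathbf R$,
which is simple, is negative. For small real $\beta \neq 0$, the operator
$D^2+x^4-Kx^2+i\beta x$ has exactly one eigenvalue $E$ close to it, with an
eigenfunction $u\in \cS$. This operator commutes with the antilinear map
$u(x)\mapsto \overline {u(-x)}$. Hence $E$ is real and negative. It follows that
$$
p(x,\xi )=\xi ^2+x^4-Kx^2+i\beta x-E
$$
has no zeros. Since $|p|\to \infty$ at infinity, $|p|\ge c>0$.

The polynomials $p_\hbar (x,\xi )=\hbar ^{4/3}p(\hbar ^{-1/3}x,\hbar ^{-2/3}\xi )$ have
bounded coefficients for $0<\hbar \le 1$, and $p_\hbar ^w(x,\hbar D)$ annihilates
$u_\hbar (x)=\hbar ^{-1/6}u(\hbar ^{-1/3}x)$. Put $q_\hbar (X)=p_\hbar (\chi (X)X)$, where
$\chi \in C_0^\infty (\rr 2)$ is real and equals one near the origin. The family
$q_\hbar$ is bounded in $C_b^\infty$, and $|q_\hbar |\ge c\hbar ^{4/3}$. Since
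$q_\hbar =p_\hbar$ near the origin, which is the semiclassical wave front set of
$u_\hbar$, we have
$$
\nm {q_\hbar ^w(x,\hbar D)u_\hbar}{L^2}=O(\hbar ^\infty ),
\qquad \nm {u_\hbar}{L^2}=\nm u{L^2}.
$$
Thus $C\hbar$ in \eqref{Eq:Semi} cannot be replaced by $o(\hbar ^{4/3})$, uniformly on
bounded sets of symbols.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, \emph{On a Hilbert space of analytic functions and an
associated integral transform I, II}, Comm. Pure Appl. Math. \textbf{14} (1961),
187--214, and \textbf{20} (1967), 1--101.

\bibitem{BLSW} W. Bauer, L. van Luijk, A. Stottmeister, R. F. Werner,
\emph{Self-adjointness of Toeplitz operators on the Segal-Bargmann space},
arXiv:2202.04687.

\bibitem{Be} F. A. Berezin, \emph{Wick and anti-Wick symbols of operators}, Mat. Sb.
\textbf{86} (1971), 578--610.

\bibitem{BC} J.-M. Bony, J.-Y. Chemin, \emph{Espaces fonctionnels associ{\'e}s au
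calcul de Weyl-H{\"o}rmander}, Bull. Soc. Math. France \textbf{122} (1994), 77--118.

\bibitem{CT} J. M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for
multiparticle Schr{\"o}dinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{De} N. Dencker, \emph{The resolution of the Nirenberg-Treves conjecture},
Ann. of Math. \textbf{163} (2006), 405--444.

\bibitem{DSZ} N. Dencker, J. Sj{\"o}strand, M. Zworski, \emph{Pseudospectra of
semiclassical (pseudo-) differential operators}, Comm. Pure Appl. Math. \textbf{57}
(2004), 384--415.

\bibitem{FP} C. Fefferman, D. H. Phong, \emph{On positivity of pseudo-differential
operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 4673--4674.

\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton
University Press, 1989.

\bibitem{HS} B. Helffer, J. Sj{\"o}strand, \emph{On the correlation for Kac-like models
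in the convex case}, J. Stat. Phys. \textbf{74} (1994), 349--409.

\bibitem{Ho} L. H{\"o}rmander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{Le} N. Lerner, \emph{Metrics on the Phase Space and Non-Selfadjoint
Pseudo-Differential Operators}, Birkh{\"a}user, 2010.

\bibitem{Ma} S. Malkov, \emph{Harmonic approximation and resolvent estimates for
semiclassical non-self-adjoint operators}, arXiv:2601.17643.

\bibitem{Mo} J.-J. Moreau, \emph{Proximit{\'e} et dualit{\'e} dans un espace hilbertien},
Bull. Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory},
2nd ed., Springer, 2001.

\bibitem{Sj} J. Sj{\"o}strand, \emph{Resolvent estimates for non-self-adjoint operators
via semi-groups}, arXiv:0906.0094.

\bibitem{TTW} N. Teofanov, J. Toft, P. Wahlberg, \emph{Pseudo-differential operators
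with isotropic symbols, Wick and anti-Wick operators, and hypoellipticity},
arXiv:2011.00313.

\bibitem{Vi} J. Viola, \emph{Resolvent estimates for non-selfadjoint operators with
double characteristics}, arXiv:0910.2511.

\end{thebibliography}

\end{document}
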